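\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\half}{\tfrac12}

\title{\bf The higher-dimensional origin of all $N=4$ gaugings\\
with $\xi\neq0$, and the gaugings of the whole $SL(2,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study four-dimensional $N=4$ supergravities in which part of the
axion--dilaton group $SL(2,\R)$ is gauged, with any number $n$ of vector
multiplets. Every electric gauging of this kind is shown to be a twisted
Scherk--Schwarz reduction on a group manifold, with the quadratic constraints
as its Bianchi identities. There is therefore no locally non-geometric orbit in
this sector. Among the dyonic gaugings we determine exactly which descend from
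an ungauged half-maximal theory by a generalized Scherk--Schwarz reduction.
We also solve the constraints completely when the whole of $SL(2,\R)$ is gauged.
This requires $n=6$ and leaves six duality orbits.
\end{abstract}

\tableofcontents

\section{Why gauge the axion--dilaton symmetries?}

A flux compactification determines a gauged supergravity, but a gauged
supergravity need not come from any compactification. Deciding which ones do is
the central difficulty of the bottom-up approach. For $N=4$ in four dimensions
the gaugings are described by two tensors, $f_{\alpha MNP}$ and $\xi_{\alpha M}$
\cite{SW,DLNT}. The second is non-zero exactly when the gauge group acts on the
axion--dilaton. We call a gauging \emph{electric} if $f_-=\xi_-=0$ in some
$SL(2,\R)$ frame.

The first examples with $\xi\neq0$ appeared in \cite{VZ,SW}. Derendinger,
Petropoulos and Prezas \cite{DPP,P} obtained the electric family
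\begin{equation}\label{dpp}
n=6,\qquad \xi_{+i}=\lambda_i,\qquad
f_{+ij}{}^k=-\lambda_{[i}\delta_{j]}^k
\end{equation}
from ten-dimensional heterotic supergravity, by twisting a torus reduction with
a scaling symmetry. The six parameters $\lambda_i$ fill a single duality orbit.
Ref.~\cite{P} ends by asking which geometrical properties in higher dimensions
correspond to the quadratic constraints.

Much has been learned since. Double field theory reproduces an electric gauging
whenever a suitable twist matrix exists \cite{ABMN,G}. It was made
$SL(2,\R)$-covariant in \cite{SL2}. Necessary and sufficient conditions for a
twist matrix to exist were given in \cite{Inv} and, for heterotic supergravity
with $\xi\neq0$ allowed, in \cite{HSS}. These are criteria: for each gauging one
must still find a subalgebra or duality frame in which they hold. At $\xi=0$
they often fail, for instance whenever $f_{MNP}f^{MNP}\neq0$ \cite{DFMR}.
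Complete lists of half-maximal orbits have been obtained in seven or more
dimensions, for few vector multiplets \cite{DFMR,DFM}.

Here we settle the existence question for $\xi\neq0$ in four dimensions. We
regard $\xi_{\alpha M}$ as a $2\times(6+n)$ matrix, of rank one or two.

\begin{theorem}
Let $(f,\xi)$ solve the quadratic constraints, with $\xi\neq0$.
\begin{itemize}
\item[(A)] If the gauging is electric, it is a Scherk--Schwarz reduction of
ungauged half-maximal supergravity in $4+\ell$ dimensions on a Lie group of
dimension $\ell\le\min(6,n)$, with fluxes, a duality twist and scaling twists.
For $n\ge6$ it is a reduction of ten-dimensional heterotic supergravity with
$n-6$ Abelian vector multiplets.
\item[(B)] The gauging is a generalized Scherk--Schwarz reduction of an ungauged
half-maximal theory, with the section constraints obeyed, if and only if it is
electric, or $\xi$ has rank one and $\xi\wedge f_\pm=0$. In the second case it
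descends from six-dimensional $(2,0)$ supergravity.
\item[(C)] Rank two, which is the gauging of the whole $SL(2,\R)$, occurs only
for $n=6$. There are then exactly six orbits of $SL(2,\R)\times O(6,6)$.
\item[(D)] No gauging with an origin as in (B) has a maximally symmetric vacuum.
\end{itemize}
\end{theorem}

Section~\ref{s:emb} reduces the constraints to a few matrix equations. Parts (C)
and (D) are proved in Secs.~\ref{s:full} and \ref{s:dyn}, and parts (A) and (B)
in Sec.~\ref{s:up}.

\section{The embedding tensor in a basis adapted to $\xi$}\label{s:emb}

We follow the conventions of \cite{SW}. The indices $M,N,\dots$ refer to
$\R^{6,n}$, whose metric $\eta$ has six negative directions, and
$\epsilon_{+-}=\epsilon^{+-}=1$. With
$\Theta_{\alpha MNP}=f_{\alpha MNP}-\xi_{\alpha[N}\eta_{P]M}$, the gauge
generators are
\begin{equation}\label{X}
-X_{\alpha M\,\beta N}{}^{\gamma P}
=\delta_\beta^\gamma\,\Theta_{\alpha MN}{}^P
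+\delta_N^P\big(\delta_\alpha^\gamma\,\xi_{\beta M}
-\half\delta_\beta^\gamma\,\xi_{\alpha M}\big).
\end{equation}
The second term is their $\mathfrak{sl}(2,\R)$ part. It spans the axionic shifts
and rescalings when $\xi$ has rank one, and all of $\mathfrak{sl}(2,\R)$ when
$\xi$ has rank two. The quadratic constraints are
\begin{equation}\label{QC}
\begin{array}{rl}
\text{(i)}&\xi_\alpha^M\xi_{\beta M}=0,\\[2pt]
\text{(ii)}&\xi_{(\alpha}^Pf_{\beta)PMN}=0,\\[2pt]
\text{(iii)}&\epsilon^{\alpha\beta}
 \big(\xi_\alpha^Pf_{\beta PMN}+\xi_{\alpha M}\xi_{\beta N}\big)=0,\\[2pt]
\text{(iv)}&3f_{\alpha R[MN}f_{\beta PQ]}{}^R
 +2\xi_{(\alpha[M}f_{\beta)NPQ]}=0,\\[2pt]
\text{(v)}&\epsilon^{\alpha\beta}\,
 \Theta_{\alpha RMN}\Theta_\beta{}^R{}_{PQ}=0.
\end{array}
\end{equation}
This is Eq.~(2.20) of \cite{SW}, with its last line rewritten by means of (iii).
The constraints are equivalent to the invariance of $(f,\xi)$ under the
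generators (\ref{X}).

By (i), the vectors $\xi_\alpha$ span an isotropic subspace $K$. In rank one we
rotate to $\xi_-=0$ and let the index $p$ take the single value $+$. In rank two
$p$ takes the values $\pm$. Choose a basis $(v_p,v_{\bar p},v_a)$ with
$v_{\bar p}=\xi_p$, with the $v_p$ isotropic and dual to them, and with the
$v_a$ spanning the orthogonal complement $W$. Then
$\xi_{\alpha p}=\delta_\alpha^p$ are the only components of $\xi$. The space $W$
is $\R^{5,n-1}$ in rank one and $\R^{4,n-2}$ in rank two.

Constraints (ii) and (iii) fix all components of $f$ with a barred index. These
vanish, except for the first entry of the following list:
\begin{equation}\label{comp}
f_{\alpha\bar p+-}=\half\epsilon_{\alpha p},\qquad
f_{\alpha+-a}=w_{\alpha a},\qquad
f_{\alpha pab}=(D_\alpha^p)_{ab},\qquad
f_{\alpha abc}=\varphi_{\alpha abc}.
\end{equation}
The first two entries exist only in rank two. We treat $D_\alpha^p$ as an
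element of $\mathfrak{so}(W)$ and write
$(D\cdot\varphi)_{abc}=3D_{[a}{}^r\varphi_{|r|bc]}$.

The first term of (iv) is the part symmetric in $\alpha\beta$ of
\[
f_{\alpha RMN}f_{\beta PQ}{}^R-f_{\alpha RMP}f_{\beta NQ}{}^R
+f_{\alpha RMQ}f_{\beta NP}{}^R .
\]
Components of (iv) with a barred index vanish identically. The components
$(abcd)$, $(pbcd)$ and $(+{-}cd)$ give, in this order,
\begin{gather}
\varphi_{\alpha r[ab}\varphi_{\beta cd]}{}^r=0,\label{c1}\\
D_{(\alpha}^p\cdot\varphi^{\phantom{p}}_{\beta)}
 =-\half\,\delta_{(\alpha}^p\varphi^{\phantom{p}}_{\beta)},\label{c2}\\
\iota_{w_{(\alpha}}\varphi_{\beta)}+\epsilon_{(\alpha|p|}D_{\beta)}^p
 +\big[D_{(\alpha}^+,D_{\beta)}^-\big]=0\qquad\text{(rank two only)}.\label{c3}
\end{gather}

From (\ref{comp}) one finds $\Theta_{\alpha\bar pMN}=0$, so that
$X_{\alpha\bar p}=0$. The contraction in (v) therefore runs over $W$ only. The
components that enter it are
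\[
\Theta_{\alpha r+-}=w_{\alpha r},\qquad
\Theta_{\alpha rpb}=-\big(D_\alpha^p+\half\delta_\alpha^p\big)_{rb},\qquad
\Theta_{\alpha rbc}=\varphi_{\alpha rbc}.
\]
Hence (v) consists of
\begin{gather}
\big(D_+^p-\half\delta_+^p\big)\big(D_-^q+\half\delta_-^q\big)
=\big(D_-^p-\half\delta_-^p\big)\big(D_+^q+\half\delta_+^q\big),\label{c4}\\
\big(D_+^p-\half\delta_+^p\big)_a{}^r\,\varphi_{-rbc}
=\big(D_-^p-\half\delta_-^p\big)_a{}^r\,\varphi_{+rbc},\label{c5}\\
\varphi_{+rab}\,\varphi_-{}^r{}_{cd}=\varphi_{-rab}\,\varphi_+{}^r{}_{cd},
\label{c6}
\end{gather}
together with conditions that hold trivially when $w=0$.

In rank one we drop the index $p$. Writing $\xi=\xi_+$, we then have
\begin{equation}\label{rank1}
f_\alpha=\xi\wedge D_\alpha+\varphi_\alpha,\qquad [D_+,D_-]=D_-,
\end{equation}
where the commutator is (\ref{c4}). The condition $\xi\wedge f_\alpha=0$ means
$\varphi_\alpha=0$.

\section{Gauging the whole of $SL(2,\R)$}\label{s:full}

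Let $\xi$ have rank two, and set
\[
P=D_+^+=Z+H,\qquad Q=D_-^-=Z-H,\qquad E=D_-^+,\qquad F=D_+^- .
\]
The four components of (\ref{c4}) are
\begin{equation}\label{four}
[P,E]=E,\quad [Q,F]=F,\quad
EF=(P-\half)(Q+\half),\quad FE=(Q-\half)(P+\half).
\end{equation}
The last two involve products and not only commutators. This is what makes the
problem rigid.

\begin{lemma}\label{l:Z}
If traceless matrices $P,Q,E,F$ of size $m>0$ satisfy (\ref{four}), then
$\tr Z^2>0$.
\end{lemma}

\begin{proof}
We first show that the eigenvalues of $P$ lie in $\mathbb Z+\half$. Let $\pi$ be
the spectral projector on the generalized eigenspaces of all its other
eigenvalues. It commutes with $E$, since $E$ raises eigenvalues by one. On the
image of $\pi$ define
\[
T=(P-\half)^{-1}E=E(P+\half)^{-1},\qquad F'=\pi F\pi,\qquad Q'=\pi Q\pi .
\]
The last two equations of (\ref{four}) give $TF'=Q'+\half$ and $F'T=Q'-\half$.
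Thus $[T,F']=1$, and the trace of this relation forces $\pi=0$.

Next, (\ref{four}) implies $[E,F]=[P,Q]+P-Q$. Multiply by $P$ or by $Q$, take
the trace and use the first two equations:
\[
\tr EF=\tr P^2-\tr PQ=\tr Q^2-\tr PQ .
\]
The third equation gives $\tr EF=\tr PQ-m/4$. Combining these,
$\tr(P+Q)^2=3\tr P^2+m/4$. This is positive because $P$ has real eigenvalues.
\end{proof}

\paragraph{Removing $w$.}
Consider the gauge generator $\mathcal Z=\half\sum_pX_{pp}$, in which
$\alpha=M=p$. By (\ref{X}) it has no $\mathfrak{sl}(2,\R)$ part. It annihilates
$\xi_\alpha$ and $f_\alpha$, and up to a sign it induces $Z$ on
$K^\perp/K\simeq W$. Its semisimple part $\mathcal S\in\mathfrak{so}(6,n)$ also
annihilates $\xi_\alpha$ and $f_\alpha$, because the Jordan decomposition is
compatible with tensor representations.

The subspace $\ker\mathcal S$ is non-degenerate and contains $K$. Replace the
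$v_p$ by their projections on it, and add vectors of $K$ to make them isotropic
again. Neither step changes $\mathcal Z$. For the first, $X$ intertwines the
action of $\mathcal S$, and $[\mathcal S,\mathcal Z]=0$. For the second,
$X_{\alpha\bar p}=0$.

In the new basis $\mathcal S$ acts only on $W$, where up to a sign it is the
semisimple part $Z_s$ of $Z$. The invariance of $f$ reads
\begin{equation}\label{Zs}
[Z_s,D_\alpha^p]=0,\qquad Z_sw_\alpha=0,\qquad Z_s\cdot\varphi_\alpha=0 .
\end{equation}
So $P,Q,E,F$ preserve the non-degenerate subspace $\ker Z_s\subset W$, on which
they are antisymmetric and hence traceless. Since $Z$ is nilpotent there,
Lemma~\ref{l:Z} gives $\ker Z_s=0$. In particular $w=0$.

\paragraph{The matrices $D_\alpha^p$.}
With $w=0$, the three components of (\ref{c3}) are
\[
[P,F]=-F,\qquad [Q,E]=-E,\qquad [P,Q]+[E,F]=P-Q .
\]
Together with (\ref{four}), they are equivalent to the statement that $Z$
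commutes with $H,E,F$ and that
\begin{equation}\label{cas}
[H,E]=E,\quad [H,F]=-F,\quad [E,F]=2H,\qquad
Z^2=\big(H^2-H+EF\big)+\tfrac14 .
\end{equation}
The bracket is the Casimir operator of $\mathfrak{sl}(2,\R)$. On a
$k$-dimensional irreducible representation we therefore have $Z^2=k^2/4$.

It follows that $Z=Z_s$ is diagonalizable, with real non-zero eigenvalues. As it
is antisymmetric, its positive and negative eigenspaces are dual isotropic
subspaces, $W=Y\oplus Y^*$. The signature $(4,n-2)$ of $W$ is thus split, which
means
\begin{equation}
n=6,\qquad \dim Y=4 .
\end{equation}
The $\mathfrak{sl}(2,\R)$ module $Y$ is specified by a partition of four. It
determines all the $D_\alpha^p$ up to $O(4,4)$, with $Z=k/2$ on each block of
size $k$. Setting $\varphi_\alpha=0$ solves the remaining constraints, so each
of the five partitions gives a gauging.

\paragraph{The three-forms $\varphi_\alpha$.}
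By (\ref{Zs}), a non-zero $\varphi_\alpha$ needs three eigenvalues of $Z$ that
add up to zero. This happens only for the partition $2+1+1$. Let $a_1,a_2$ be
the singlets with $Z=\half$, and $a^1,a^2$ their duals. Then
\[
\varphi_\alpha=a_1\wedge a_2\wedge c_\alpha+a^1\wedge a^2\wedge c'_\alpha ,
\]
where $c_\alpha$ lies in the doublet with $Z=-1$ and $c'_\alpha$ in the doublet
with $Z=1$.

Now impose (\ref{c5}). With its first index along $a^1,a^2$ it gives
$c'_\alpha=0$. Along $a_1,a_2$ it is empty. Along the doublet it gives
\[
(H-\tfrac32)c_-=Ec_+,\qquad Fc_-=-(H+\tfrac32)c_+ .
\]
Take a basis with $Hc_\uparrow=\half c_\uparrow$, $Fc_\uparrow=c_\downarrow$ and
$Ec_\downarrow=c_\uparrow$. The solutions are the multiples of
$(c_+,c_-)=(-c_\downarrow,c_\uparrow)$. A non-zero multiple can be absorbed in
$a_1$, which leaves
\begin{equation}\label{sixth}
\varphi_+=-a_1\wedge a_2\wedge c_\downarrow,\qquad
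\varphi_-=a_1\wedge a_2\wedge c_\uparrow .
\end{equation}
These forms are built on an isotropic subspace, so (\ref{c1}) and (\ref{c6})
hold. Equation (\ref{c2}) follows from
\begin{gather*}
P\cdot\varphi_\pm=\mp\half\varphi_\pm,\qquad
Q\cdot\varphi_\pm=\pm\half\varphi_\pm,\\
E\cdot\varphi_+=-\varphi_-,\qquad F\cdot\varphi_-=-\varphi_+,\qquad
E\cdot\varphi_-=F\cdot\varphi_+=0 .
\end{gather*}

The full list is therefore the following.
\begin{center}
\begin{tabular}{lll}
$Y$ & eigenvalues of $Z$ on $Y$ & $\varphi_\alpha$\\ \hline
$\mathbf4$ & $2,2,2,2$ & $0$\\
$\mathbf3+\mathbf1$ & $3/2,\ 3/2,\ 3/2,\ 1/2$ & $0$\\
$\mathbf2+\mathbf2$ & $1,1,1,1$ & $0$\\
$\mathbf2+\mathbf1+\mathbf1$ & $1,\ 1,\ 1/2,\ 1/2$ & $0$\\
$\mathbf2+\mathbf1+\mathbf1$ & $1,\ 1,\ 1/2,\ 1/2$ & Eq.~(\ref{sixth})\\
$\mathbf1+\mathbf1+\mathbf1+\mathbf1$ & $1/2,\ 1/2,\ 1/2,\ 1/2$ & $0$
\end{tabular}
\end{center}
The fifth line is the only one with $\xi_+\wedge\xi_-\wedge f_\alpha\neq0$. On
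the other lines the action of $Z$ on $K^\perp/K$ does not depend on the choice
of the $v_p$, and its spectrum tells them apart. This proves (C).

The last line can be written as $f_{\alpha ij}{}^k=+\xi_{\alpha[i}\delta_{j]}^k$
with $i,j,k=1,\dots,6$. The sign is opposite to that of (\ref{dpp}). Its gauge
algebra is that of $6\times2$ matrices with bracket $x\xi y-y\xi x$, namely
$\mathfrak{gl}(2,\R)\ltimes\R^8$.

\section{Dynamics of the axionic gaugings}\label{s:dyn}

As in \cite{DGR,DI}, we move a given point of the scalar manifold to the origin
and transform the embedding tensor instead. Let $t,t',t''$ label orthonormal
negative directions and $x$ positive ones. The potential, Eq.~(2.11) of
\cite{SW}, becomes
\begin{equation}\label{pot}
V=\tfrac14\sum f_{\alpha xtt'}^2-\tfrac1{12}\sum f_{\alpha tt't''}^2
+\tfrac3{16}\sum\xi_{\alpha M}^2+V_\wedge .
\end{equation}
Here $V_\wedge$ is a multiple of the component of $f_+\wedge f_-$ along the six
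negative directions.

Suppose that $\xi$ has rank one. The axionic transformations suffice to reach
$\tau=i$, so $\xi_-=0$ is preserved. Write $\xi=s(v_t+v_x)/\sqrt2$ for one pair
of directions $t,x$, and let $W$ be spanned by the others. Inserting
(\ref{rank1}) in (\ref{pot}), the components $(D_\alpha)_{tt'}$ cancel between
the first two sums, and
\begin{equation}
\begin{gathered}
V=s^2(A_++A_-)+s\,B+U_++U_-,\\
A_+=\tfrac3{16}+\tfrac14\sum(D_+)_{xt}^2,\qquad
A_-=\tfrac14\sum(D_-)_{xt}^2 .
\end{gathered}
\end{equation}
The term $U_\alpha$ is quadratic in $\varphi_\alpha$. The term $sB=V_\wedge$ is
linear in $s$ because $W$ has only five negative directions. For (\ref{dpp}) one
finds $A_+=\frac3{16}+\frac5{16}=\half$, in agreement with \cite{P}.

The boost that rescales $\xi$ changes only $s$. The dilaton multiplies the terms
labelled $+$ and $-$ by inverse factors. Stationarity along these two directions
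requires
\begin{equation}\label{stat}
2s^2(A_++A_-)+sB=0,\qquad s^2A_++U_+=s^2A_-+U_- .
\end{equation}
Since $A_+>0$, the first equation has no solution when $f_+\wedge f_-=0$. That
condition holds for electric gaugings, and also when $\xi\wedge f_\pm=0$. This
proves (D), given (B).

Two further facts concern the other gaugings. In rank one, (\ref{stat}) gives
$V=2U_--2s^2A_+$, so any vacuum with $\xi\wedge f_-=0$ is anti-de Sitter. In
rank two, rescale $K$ by $\lambda$, and in the case (\ref{sixth}) also rescale
$a_1,a_2$ by $\sqrt\lambda$, with the dual vectors scaled inversely. This
$O(6,6)$ transformation multiplies $(f,\xi)$ by $\lambda$. Hence $V=0$ at any
critical point, and the six gaugings have no de Sitter or anti-de Sitter vacuum.

\section{The higher-dimensional origin}\label{s:up}

\subsection{Twist matrices}

We use the $SL(2,\R)\times O(6,n)$ extended field theory of \cite{SL2}. Its
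generalized Lie derivative on vectors, Eq.~(2.3) of that reference with the
product of epsilon symbols expanded, is
\begin{multline}\label{Lie}
(\mathbb L_\Lambda\Sigma)^{\alpha M}
=\Lambda^{\beta N}\partial_{\beta N}\Sigma^{\alpha M}
-(\partial_{\beta N}\Lambda^{\alpha N})\,\Sigma^{\beta M}\\
-\big(\partial_{\beta N}\Lambda^{\beta M}
 -\partial_\beta{}^M\Lambda^\beta{}_N\big)\Sigma^{\alpha N}
+(\partial_{\beta N}\Lambda^{\beta N})\,\Sigma^{\alpha M}.
\end{multline}
We rely on two published facts.
\begin{enumerate}
\item The section constraints have two maximal solutions up to duality
\cite{SL2}. Either $\partial_{\alpha M}$ has a fixed $SL(2,\R)$ direction and
its vector index lies in an isotropic subspace, or
$\partial_{\alpha M}=e_M\partial_\alpha$ for one null vector $e$. The first
solution describes heterotic supergravity and its non-chiral relatives in lower
dimensions. The second describes six-dimensional $(2,0)$ supergravity.
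\item A \emph{generalized Scherk--Schwarz reduction} is given by a frame
$\mathcal E_{\alpha M}$, formed by the columns of a twist matrix $g\otimes h$
with $g(y)\in GL(2,\R)$ and $h(y)\in O(6,n)$, that obeys the section constraints
and
\begin{equation}\label{gss}
\mathbb L_{\mathcal E_{\alpha M}}\mathcal E_{\beta N}
=-X_{\alpha M\,\beta N}{}^{\gamma P}\mathcal E_{\gamma P}.
\end{equation}
Such a frame defines a consistent truncation to the gauged supergravity with
embedding tensor $X$ \cite{ABMN,G,LSW,HS,SL2}.
\end{enumerate}

Define matrices $a_{\alpha M}$ and $b_{\alpha M}$ by
$\mathcal E_{\alpha M}\cdot\partial g=g\,a_{\alpha M}$ and
$\mathcal E_{\alpha M}\cdot\partial h=h\,b_{\alpha M}$. Their traces are
\[
u_{\alpha M}=a_{\beta M}{}^\beta{}_\alpha,\qquad
z_{\alpha M}=a_{\alpha M}{}^\beta{}_\beta+b_{\alpha N}{}^N{}_M .
\]
Insert the frame in (\ref{Lie}). The result is the sum of an action on the index
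$\beta$ of $\mathcal E_{\beta N}$ and an action on its index $N$, with matrices
\[
\delta_\alpha^\gamma\,(u-z)_{\beta M}+\delta_\beta^\gamma\,z_{\alpha M}
\qquad\text{and}\qquad
3b_{\alpha[M,PN]}-u_{\alpha N}\eta_{PM}+u_{\alpha P}\eta_{NM}.
\]
For the first we used that
$a_{\alpha M}{}^\gamma{}_\beta-a_{\beta M}{}^\gamma{}_\alpha$, being
antisymmetric in two-dimensional indices, is fixed by its trace. Comparison with
(\ref{X}) shows that (\ref{gss}) is equivalent to
\begin{equation}\label{tors}
u_{\alpha M}+z_{\alpha M}=0,\qquad \xi_{\alpha M}=2u_{\alpha M},\qquad
f_{\alpha MNP}=-3b_{\alpha[M,NP]} .
\end{equation}
The first equation says that the trombone symmetry is not gauged.

The necessity in (B) can now be read off at any one point, since the twist
matrix maps each type of section to itself. On the first type, $a_{\alpha M}$
and $b_{\alpha M}$ have a single $SL(2,\R)$ direction. So do $f_\alpha$ and
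$\xi_\alpha=-2z_\alpha$, and the gauging is electric. On the second type,
$a_{\alpha M}$ and $b_{\alpha M}$ are proportional to a null vector $e_M$. Then
$\xi_\alpha\propto e$ and $e\wedge f_\alpha=0$.

\subsection{Reductions of the chiral six-dimensional theory}

Let $\xi$ have rank one and $\varphi_\pm=0$, so that only $[D_+,D_-]=D_-$
remains. Take $e=\xi$ and coordinates $y^1,y^2$. Let the columns of $g$ be the
vector fields $k_\pm$, where
\begin{equation}
k_+=\partial_1+\half y^2\partial_2,\qquad k_-=e^{-y^1/2}\partial_2,\qquad
h=\exp\!\big(-e^{-y^1/2}y^2D_-\big)\exp\!\big(-y^1D_+\big).
\end{equation}
The matrix $h$ acts only on $W$, so
$\mathcal E_{\alpha M}\cdot\partial=\xi_Mk_\alpha$. The commutator of $D_+$ and
$D_-$ gives $k_\alpha(h)=-hD_\alpha$. Therefore
\begin{gather*}
b_{\alpha M}=-\xi_MD_\alpha,\qquad
u_{\alpha M}=\xi_M\,\partial_mk_\alpha^m=\half\delta_\alpha^+\xi_M,\\
z_{\alpha M}=\xi_M\,k_\alpha(\log\det g)=-\half\delta_\alpha^+\xi_M .
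\end{gather*}
All of (\ref{tors}) is satisfied, with $f_\alpha=\xi\wedge D_\alpha$.

\subsection{Every electric gauging is geometric}

We now take $f_-=\xi_-=0$ and drop the index $+$. By (\ref{c1}), the formula
$\eta([x,y],z)=\varphi(x,y,z)$ makes $W$ a Lie algebra with an invariant metric.
By (\ref{c2}), the map $\Delta=\half-D$ is a derivation of it. This derivation
rescales the metric:
\begin{equation}\label{conf}
\eta(\Delta x,y)+\eta(x,\Delta y)=\eta(x,y).
\end{equation}
Nothing of the kind is available at $\xi=0$.

The next lemma is close to the theorem of Kath and Olbrich \cite{KO} that a
metric Lie algebra without simple ideals is a quadratic extension. We give a
direct proof. Call a subspace \emph{stable} if it is preserved by $\Delta$ and
by $\operatorname{ad}W$.

\begin{lemma}\label{l:ideal}
If $\mathfrak j\subset W$ is maximal among stable isotropic subspaces, then
$\mathfrak a=\mathfrak j^\perp/\mathfrak j$ is Abelian.
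\end{lemma}

\begin{proof}
The orthogonal complement of a stable subspace is stable, by (\ref{conf}) and
the invariance of $\eta$. So $W$ and $\Delta$ act by derivations on the metric
Lie algebra $\mathfrak a$. By maximality, $\mathfrak a$ has no non-zero stable
isotropic subspace. Hence each of its stable subspaces is non-degenerate.

Let $\mathfrak b\subset\mathfrak a$ be a stable Abelian ideal. The subspace
$[\mathfrak a,\mathfrak b]\subset\mathfrak b$ is stable. It is also isotropic,
because $\eta([x,b],b')=\eta(x,[b,b'])=0$. It therefore vanishes, and
$\mathfrak b$ is central.

The derived algebra $\mathfrak a'=[\mathfrak a,\mathfrak a]$ is stable, hence
non-degenerate. Its orthogonal complement is the centre of $\mathfrak a$, so it
contains no non-zero central element. If its radical were non-zero, the last
non-zero term in the derived series of the radical would be a stable Abelian
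ideal, and thus central. So $\mathfrak a'$ is semisimple. Then $\Delta$
restricts to an inner derivation of $\mathfrak a'$, which is antisymmetric. This
contradicts (\ref{conf}) unless $\mathfrak a'=0$.
\end{proof}

Put $J=\R\xi\oplus\mathfrak j$. This is an isotropic subspace of some dimension
$\ell$, with $1\le\ell\le\min(6,n)$. Since $\iota_\xi f=0$ and $\mathfrak j$ is
stable, $f(J,J^\perp,\,\cdot\,)=0$. By Lemma~\ref{l:ideal},
$f(J^\perp,J^\perp,J^\perp)=0$.

Choose a basis $v^i$ of $J$, a dual isotropic set $v_i$, and a basis $v_A$ of
their orthogonal complement. We identify the latter with
$\mathfrak a=\R^{6-\ell,n-\ell}$ and denote its metric by
$\langle\,,\rangle$. The only components left are $\xi_i$ and
\begin{equation}\label{dict}
f_{ij}{}^k=C_{ij}{}^k-\xi_{[i}\delta_{j]}^k,\qquad
f_{iAB}=\langle\rho_iv_A,v_B\rangle,\qquad
f_{ijA}=\langle\omega_{ij},v_A\rangle,\qquad
f_{ijk}=\gamma_{ijk}.
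\end{equation}
These equations define $C$, $\rho_i\in\mathfrak{so}(\mathfrak a)$,
$\omega_{ij}\in\mathfrak a$ and $\gamma$. The non-geometric components
$f_i{}^{jk}$ and $f^{ijk}$ are absent in this basis.

\paragraph{The constraints as Bianchi identities.}
Constraints (i), (iii) and (v) are empty for a tensor of the form (\ref{dict}),
and (ii) reads $\xi_kC_{ij}{}^k=0$. Only the components $(ijk)^l$, $(ijAB)$,
$(ijkA)$ and $(ijkl)$ of (iv) do not vanish identically. They give
\begin{equation}\label{bcomp}
\begin{gathered}
C_{[ij}{}^mC_{|m|k]}{}^l=0,\qquad [\rho_i,\rho_j]=C_{ij}{}^k\rho_k,\\
C_{[ij}{}^m\omega_{|m|k]}-\half\xi_{[i}\omega_{jk]}-\rho_{[i}\omega_{jk]}=0,\\
6\,C_{[ij}{}^m\gamma_{|m|kl]}-4\,\xi_{[i}\gamma_{jkl]}
+3\langle\omega_{[ij},\omega_{kl]}\rangle=0 .
\end{gathered}
\end{equation}
Thus the $C_{ij}{}^k$ are the structure constants of a simply connected Lie
group $L$. Let $k_i$ be its left-invariant vector fields and $\theta^i$ the dual
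one-forms. Regard $\xi$, $\rho$, $\omega$ and $\gamma$ as left-invariant forms
of degrees $1,1,2,3$. The remaining constraints become
\begin{equation}\label{bianchi}
\dd\xi=0,\quad \dd\rho+\rho\wedge\rho=0,\quad
\dd\omega+(\half\xi+\rho)\wedge\omega=0,\quad
\dd\gamma+\xi\wedge\gamma=\half\langle\omega\wedge\omega\rangle .
\end{equation}
The first two are solved by $\xi=\dd\sigma$ and $\rho=R^{-1}\dd R$, with
$R:L\to SO(\mathfrak a)$. In terms of
\begin{equation}
\mathcal F=e^{\sigma/2}R\,\omega,\qquad \mathcal H=e^\sigma\gamma,
\end{equation}
the last two are $\dd\mathcal F=0$ and
$\dd\mathcal H=\half\langle\mathcal F\wedge\mathcal F\rangle$. These are the
Bianchi identities of half-maximal supergravity in $4+\ell$ dimensions. Every
step is reversible, so any solution of (\ref{bianchi}) on a Lie group gives a
gauging through (\ref{dict}).

\paragraph{The frame.}
Locally write $\mathcal F=\dd\mathcal A$ and
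$\mathcal H=\dd\mathcal B+\half\langle\mathcal A\wedge\mathcal F\rangle$, and
set $r_A=e^{\sigma/2}Rv_A$. Define sections of
$TL\oplus\mathfrak a\oplus T^*L$ by
\begin{equation}\label{frame}
\begin{gathered}
\mathcal E_i=k_i+\mathcal A(k_i)+\iota_{k_i}\mathcal B
 -\half\langle\mathcal A(k_i),\mathcal A\rangle,\\
\mathcal E_A=r_A-\langle r_A,\mathcal A\rangle,\qquad
\mathcal E^i=e^\sigma\theta^i .
\end{gathered}
\end{equation}
Their inner products are $e^\sigma\eta_{MN}$, so
$h_M=e^{-\sigma/2}\mathcal E_M$ are the columns of an $O(6,n)$ matrix.

Let $\chi$ solve $\dd\chi=C_{ij}{}^j\theta^i$. The volume form
$e^\chi\theta^1\wedge\dots\wedge\theta^\ell$ is invariant under the $k_i$. We
complete the twist matrix by
\begin{equation}\label{g2}
g=e^{\sigma/2}\begin{pmatrix}1&0\\0&\mu\end{pmatrix},\qquad
\mu\,\dd^\ell y=e^{\chi-\sigma}\,\theta^1\wedge\dots\wedge\theta^\ell,
\end{equation}
and take $\partial_{-M}=0$, with $\partial_{+M}$ along $L$.

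It remains to check (\ref{tors}). Since $a_{-M}=b_{-M}=0$ and $g$ is diagonal,
all components with $\alpha=-$ vanish. Let $k_M$ be the vector part of
$\mathcal E_M$, which is zero unless $M=i$. Then
\[
2u_{+M}=k_M(\sigma)=\xi_M,\qquad
u_{+M}+z_{+M}=\partial_mk_M^m+k_M(\sigma+\log\mu)=0 .
\]
The second equation holds by the choice of $\mu$.

To obtain $f$, note that on vectors with only a $+$ component (\ref{Lie}) is the
Dorfman bracket
\begin{multline*}
[k+r+\zeta,\;k'+r'+\zeta']=[k,k']+k(r')-k'(r)\\
+\mathcal L_k\zeta'-\iota_{k'}\dd\zeta+\langle\dd r,r'\rangle .
\end{multline*}
The potentials in (\ref{frame}) enter the bracket only through $\mathcal F$ and
$\mathcal H$, and one finds
\begin{equation}
\begin{gathered}
{}[\mathcal E_i,\mathcal E_j]=C_{ij}{}^k\mathcal E_k
 +\omega_{ij}^A\,\mathcal E_A+\gamma_{ijk}\,\mathcal E^k,\\
[\mathcal E_A,\mathcal E_B]
 =\big(\langle\rho_iv_A,v_B\rangle+\half\xi_i\eta_{AB}\big)\mathcal E^i,\qquad
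[\mathcal E^i,\mathcal E^j]=[\mathcal E^i,\mathcal E_A]=0 .
\end{gathered}
\end{equation}
By (\ref{X}), the coefficients in $[\mathcal E_M,\mathcal E_N]$ are
$f_{MNP}+\half(\xi_M\eta_{NP}-\xi_N\eta_{MP}+\xi_P\eta_{MN})$. The brackets
above determine every component of the antisymmetric tensor $f$, and the result
is (\ref{dict}). This establishes (\ref{gss}).

For $n\ge6$, the theory in $4+\ell$ dimensions is heterotic supergravity on
$T^{6-\ell}$. The proofs of (A) and (B) are complete.

\paragraph{The higher-dimensional fields.}
The reduction is of the ordinary type \cite{SS,KM,DH}. The fields are
left-invariant on $L$ up to the duality twist $R$ and the scalings by $\sigma$
and $\chi$. The ansatz multiplies the four-dimensional Einstein metric by
$\det g=\mu e^\sigma$, and $\operatorname{Im}\tau$ by $\mu$. With the
four-dimensional vectors switched off, the sigma-model metric and the dilaton of
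the action $\int\sqrt{-G}\,e^{-\Phi}(R+\dots)$ are therefore
\begin{equation}
\dd s^2=e^\sigma\big(G_{\mu\nu}(x)\,\dd x^\mu\dd x^\nu
 +G_{ij}(x)\,\theta^i\theta^j\big),\qquad
\Phi=\Phi(x)+\tfrac{\ell+2}2\,\sigma-\chi .
\end{equation}
For $L=\R^6$ without fluxes, $\sigma=\lambda_iy^i$ and
$\Phi=\Phi(x)+4\lambda_iy^i$. This is the ansatz of \cite{DPP,P}, and
(\ref{dict}) reduces to (\ref{dpp}). In general $L$ need not be unimodular, and
the dilaton shift $\chi$ compensates the trace of its structure constants.

\section{Summary and outlook}

The correspondence of \cite{DPP,P} between one orbit of axionic gaugings and a
twisted torus extends to every electric gauging with $\xi\neq0$. No condition is
needed beyond the quadratic constraints. The reason is that $\xi$ supplies a
derivation that rescales the invariant metric. This excludes simple ideals and
produces a duality frame with geometric fluxes and a duality twist only. In that
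frame the constraints are the Jacobi identity of the internal group and the
Bianchi identities (\ref{bianchi}), which answers the question of \cite{P} for
this sector.

The only other gaugings with $\xi\neq0$ that are generalized Scherk--Schwarz
reductions of an ungauged half-maximal theory are those with
$f_\alpha=\xi\wedge D_\alpha$. In particular, the six gaugings of the whole
$SL(2,\R)$ are not of this kind.

These results have limits. As in \cite{DPP}, the reductions are classical
consistent truncations on non-compact internal spaces, since $e^\sigma$ is
unbounded, and we have not studied quotients by string dualities. Part (B) does
not address reductions of gauged higher-dimensional theories, or type II and
eleven-dimensional truncations that break supersymmetry \cite{RS}. Finally, we
have not decided whether any gauging with $\xi\neq0$ has a vacuum. By
Sec.~\ref{s:dyn}, such a vacuum would belong either to a rank-one gauging with
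$f_+\wedge f_-\neq0$, or to one of the six gaugings of Sec.~\ref{s:full}, where
it would be Minkowski.

\end{document}
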